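\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Coupling the Neumann and Dirichlet free fields on every bordered Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian and Werner showed that in a simply connected domain, the zero-boundary Gaussian free field becomes a free-boundary field when fair coins decide the signs of the height gaps on its boundary-touching level lines. We prove that the same is true on every compact Riemann surface with boundary, of any genus and with any number of boundary components, provided that both fields take their values in a circle whose length is twice the height gap. Mixed boundary conditions are allowed. For the usual real-valued fields, we deduce that the two families of boundary-touching level lines always have equivalent laws, we identify the density, and we show that the laws are equal only when the surface is a disc.
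\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Although the two-dimensional Gaussian free field (GFF) is only a distribution, it has level lines. These are SLE$_4$-type curves across which the field jumps by the height gap $2\lambda=\sqrt{\pi/2}$ \cite{SchSh,Dub}. For the zero-boundary GFF in a simply connected domain, the level lines of height $0$ that touch the boundary form a family of disjoint arcs, called the ALE \cite{ASW,AS}. They cut the domain into cells in which the field has boundary values $\lambda$ and $-\lambda$ alternately. Qian and Werner \cite[Theorem 1]{QW} discovered that if one keeps the arcs and the fluctuations in the cells, but lets an independent fair coin decide whether the field goes up or down across each arc, then one obtains the GFF with free (Neumann) boundary conditions.

Their proof identifies two explorations with the same SLE$_4(-1)$, and this uses simple connectivity. The statement itself cannot survive unchanged on other surfaces. In an annulus, some arcs may join the two boundary circles, and after the coin tosses, the gaps met on a turn around the hole need not add up to zero. The goal of this paper is to find and prove the statement that holds for all topologies.

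\medbreak
{\em (1) The coupling holds on every compact Riemann surface with boundary, for fields with values in $\R/4\lambda\Z$} (Theorem \ref{main}). These are the compactified free fields, in which one adds to the Gaussian part a harmonic map to the circle, chosen with a weight given by its energy. In a finitely connected planar domain, the Dirichlet field then has random boundary values in $4\lambda\Z$ on the holes, and the Neumann field has random periods in $4\lambda\Z$ around them. The coin tosses produce exactly the right discrete Gaussian law for these periods. One may also keep any finite number of boundary intervals at height $\pm\lambda$.

\medbreak
{\em (2) For the real-valued fields, the boundary-touching level lines can be made to coincide if and only if the surface is simply connected} (Corollary \ref{real}). In general their laws are equivalent, and the density is the ratio of two conditional probabilities of topological events.

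\medbreak
{\em (3) The coupling gives exact laws.} We illustrate this with the number of level lines that cross an annulus, for both boundary conditions (Corollary \ref{annulus}).

\medbreak
Our starting point is the version of the Qian--Werner coupling for a disc with one Dirichlet and one Neumann interval \cite[Proposition 4]{QW}. Level lines with Neumann conditions were studied earlier by Izyurov and Kyt\"ol\"a \cite{IK} and, in the annulus, by Hagendorf, Bernard and Bauer \cite{HBB}. Both papers already use compactified fields. The circle of length $4\lambda$ is the self-dual circle of conformal field theory, for which the Dirichlet and Neumann conditions belong to a single $SU(2)$ family \cite{CKLM,HBB}. This is a reason to expect (1), but it plays no role in the proof. Double-dimer versions of the simply connected coupling appear in \cite{BLQ,LRR}. For Dirichlet conditions in finitely connected planar domains, level lines and two-valued sets are constructed in \cite{ASW,ALS1}, and crossing probabilities in the annulus are computed in \cite{ALS2,HLW}. To our knowledge, no coupling of the two fields through their level lines was known beyond the simply connected case.

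The proof computes no partition function. We compare the two laws of the arcs by induction on the topology. If the arcs avoid a non-contractible curve, we perform a surgery along this curve. If they do not, then one of them is non-separating and we cut along it. In each case the density of one law with respect to the other is constant, and the constants agree because the cases overlap. Identifying a law through its conditional laws is in the spirit of the resampling arguments of \cite{MS2}. We also need the fact that the nested CLE$_4$ is a local function of the field. This will not surprise experts, but we do not know a reference for it, so we give a proof based on the non-hitting argument of \cite{ASW}.

Section \ref{S2} contains the background and Section \ref{S3} the statements. We construct the level lines in Section \ref{S4} and prove the coupling in Section \ref{S5}. The corollaries are derived in Section \ref{S6}, and we end with some remarks.

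\section{Background: Circle-valued fields and the ALE}\label{S2}

Throughout, $\lambda=\sqrt{\pi/8}$, $\T=\R/4\lambda\Z$ and $(u,v)_\nabla=\int\nabla u\cdot\nabla v$. Green's functions behave like $(2\pi)^{-1}\log(1/|z-w|)$ near the diagonal.

A {\em surface} is a compact Riemann surface $\Sigma$, each component of which has non-empty boundary, together with finitely many disjoint closed boundary intervals or circles, each coloured $+$ or $-$. We write $W=W_+\cup W_-$ for their union and $F=\partial\Sigma\setminus W$. The main case is $W=\emptyset$, but the others appear as soon as one cuts along a level line. Open subsets of $\Sigma$ may contain boundary points. We consider two models:
\begin{itemize}
\item in the {\em Dirichlet model}, the boundary values are $\pm\lambda$ on $W_\pm$ and $0$ on $F$;
\item in the {\em Neumann model}, they are $\pm\lambda$ on $W_\pm$ and free on $F$.
\end{itemize}
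The Dirichlet boundary $\partial_D$ is $\partial\Sigma$ in the first model and $W$ in the second.

A {\em field} is given locally by real distributions, its lifts, which are defined up to constants in $4\lambda\Z$. Near the free boundary, it is viewed as an even distribution on the double. A harmonic map to $\T$ is {\em admissible} if near each boundary point it has a bounded lift satisfying the above boundary conditions. The admissible maps are the maps $H_0+v$, where $H_0$ is the bounded real solution, and $v$ is a finite-energy harmonic map to $\T$ with the corresponding homogeneous conditions. The maps $v$ form a lattice isomorphic to $H^1(\Sigma,\partial_D;\Z)$. The (circle-valued) {\em GFF} is
$$h=\Phi+H_0+v,$$
where $\Phi$ is the centred real GFF with zero conditions on $\partial_D$ and free conditions elsewhere, and $v$ is independent of $\Phi$ and chosen with probability proportional to
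$$\exp\big(-(H_0,v)_\nabla-\tfrac12(v,v)_\nabla\big).$$
On a component without Dirichlet boundary, $H_0=0$, $\Phi$ and $v$ are defined up to constants, and the additive constant of $h$ is chosen uniformly in $\T$.

We say that $h$ is {\em untwisted} on an open set $V$ if it has a real lift on $V$ whose Dirichlet boundary values are exactly the prescribed real numbers. This always has positive probability. It is automatic if each component of $V$ is simply connected and has a connected or empty intersection with $\partial_D$. Conditioning $h$ to be untwisted on all of $\Sigma$ means setting $v=0$, and gives the usual real-valued field, read modulo $4\lambda$.

A {\em test map} is a smooth map $u:\Sigma\to\T$ that vanishes near $\partial_D$ and whose even extension across the free boundary is smooth. We will use the Cameron--Martin identity
\begin{equation}\label{CM}
E[\phi(h+u)]=E\big[\phi(h)\,e^{(h,u)_\nabla-(u,u)_\nabla/2}\big].
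\end{equation}
The following lemma collects the circle-valued versions of standard facts.

\begin{lemma}\label{basic}
\noindent{\rm (a)} The GFF satisfies \eqref{CM} for all test maps. Suppose that each component of $\Sigma$ meets $\partial_D$. Then a random field $h$ that satisfies \eqref{CM} for real-valued $u$ is the sum of a centred GFF and an independent harmonic map $H$, its {\em harmonic part}, which is a function of $h$. If \eqref{CM} holds for all test maps and $H$ is almost surely admissible, then $h$ is the GFF. A $\sigma$-finite measure that satisfies \eqref{CM} and is absolutely continuous with respect to the law of the GFF is a multiple of this law.

\noindent{\rm (b)} Let $O\Subset V$ be open sets with piecewise smooth boundaries. The conditional law of $h|_V$ given the field outside $\overline O$ depends only on $h|_{V\setminus\overline O}$ and on the boundary conditions in $V$, and not on the rest of the surface.

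\noindent{\rm (c)} Let $U$ be a common open subset of two surfaces, on which two GFFs have the same boundary conditions, and let $V\Subset U$ have piecewise smooth boundary. Conditionally on being untwisted on $V$, their restrictions to $V$ have equivalent laws.
\end{lemma}

\begin{proof}
(a) Write $u=u_0+v$, with $u_0$ in the Cameron--Martin space of $\Phi$ and $v$ harmonic. The function $u_0$ is orthogonal to $v$ and to the admissible maps, so \eqref{CM} follows from the Cameron--Martin theorem and from the choice of the weights.

Conversely, let $(e_k)$ be an orthonormal basis of that space made of test functions, whose span is dense among test functions. By \eqref{CM} with $\phi=1$, the variables $(h,e_k)_\nabla$ are independent standard Gaussians, so $\Phi=\sum(h,e_k)_\nabla e_k$ is a centred GFF. The field $H=h-\Phi$ is orthogonal to all test functions. By Weyl's lemma it is harmonic, with vanishing normal derivative on the free boundary. Adding $u$ to $h$ adds $v$ to $H$. Taking for $\phi$ a function of $H$ in \eqref{CM} therefore gives the independence when $v=0$, and the ratios of the weights in general. For the last claim, the density is invariant under all test maps, so it depends neither on $\Phi$ nor on $H$. Note that a suitable countable family of test maps suffices in these arguments.

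(b) By the Markov property of $\Phi$, the field is the sum of a centred GFF in $O$ and an independent field that is harmonic in $O$. Given the outside, the latter has countably many possible values. They differ by finite-energy maps that vanish outside $O$, and their relative probabilities are fixed by \eqref{CM} for $u$ supported in $O$.

(c) In a slightly larger open set that retracts onto $V$, the two harmonic parts differ by a real harmonic function with homogeneous boundary conditions. After multiplication by a cut-off, it belongs to the Cameron--Martin space.
\end{proof}

\medbreak
We now list the results that we use about real-valued fields in Jordan domains.

\smallbreak\noindent
(S1) {\em Local sets} (\cite[Lemmas 3.10, 3.11]{SchSh}, \cite[Lemma 2.2]{AS}). Write $h_Z$ for the harmonic function associated with a local set $Z$. If $Z$ and $Z'$ are conditionally independent local sets, then $Z\cup Z'$ is local, and $Z'\setminus Z$ is local for the GFF in the complement of $Z$. In particular, $h_{Z\cup Z'}-h_Z$ tends to $0$ along any boundary interval of the complement of $Z$ that has a one-sided neighbourhood disjoint from $Z'$.

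\smallbreak\noindent
(S2) {\em Level lines} \cite{SchSh,WangWu}. A level line of height $a$ is a simple curve whose initial segments are local sets, with boundary values $a-\lambda$ on one side and $a+\lambda$ on the other. Suppose that the boundary values are $a\mp\lambda$, $a\pm\lambda$ and $c$ on three consecutive intervals, with $\pm(c-a)\ge\lambda$. Then the level line started between the first two is an SLE$_4(\rho)$ with $\rho=|c-a|/\lambda-1\ge0$, and it meets the boundary only at its endpoints.

\smallbreak\noindent
(S3) {\em The ALE} (\cite{ASW}, \cite[Section 3]{AS}). A GFF with constant boundary value $a$ determines a family of disjoint simple arcs with endpoints on the boundary. They cut the domain into Jordan domains, the cells, in which the field is conditionally a GFF with constant boundary value (or label) $a\pm\lambda$. Adjacent cells have different labels, and given the cells, the two labellings are equally likely. There are countably many level lines of height $a$ that together trace each arc in both directions.

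\smallbreak\noindent
(S4) {\em Nested CLE$_4$} \cite{ASW}. Iterate (S3) in each cell. The cells in which the label first reaches $a\pm2\lambda$ are the interiors of the loops of a CLE$_4$, and their labels are conditionally independent and fair. Repeating this in each loop gives the nested CLE$_4$. Its loops are disjoint and avoid the boundary, and for each $\eps>0$, only finitely many have diameter greater than $\eps$ (\cite{ShW}, \cite[Lemma 2.1]{APP}). The same finiteness follows for the cells and arcs of an ALE: in a cell with label $a+\lambda$, the ALE cells with label $a+2\lambda$ are CLE$_4$ loops, and the other label is symmetric. Finally, given the loops of a CLE$_4$ that meet a fixed path started on the boundary, the other loops form independent CLE$_4$'s in the remaining components \cite{ShW}.

\smallbreak\noindent
(S5) {\em The bigon} \cite[Proposition 4 and its proof]{QW}. A bigon is a disc for which $W$ and $F$ are two intervals. In the Dirichlet model, successive layers of SLE$_4(-1)$ curves give disjoint simple arcs with endpoints in $F$, whose closure contains $F$. Given the arcs, the field is the sum over the cells of independent zero-boundary GFFs and of labels $\pm\lambda$. The labels alternate, and the cell adjacent to $W$ has the boundary value of $W$ as its label. If one keeps this label and replaces the jumps across the arcs by independent fair jumps $\pm2\lambda$, one obtains the field of the Neumann model. These arcs are those that one sees under an excursion of a level line in an ALE, so only finitely many arcs and cells have diameter greater than $\eps$.

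\section{The coupling on a surface: Statement and consequences}\label{S3}

We first say what the level lines are. Only heights in $2\lambda\Z$ are considered.

\begin{proposition}\label{lines}
On any surface and in both models, the GFF almost surely determines a family of {\em level curves} with the following properties.

\noindent{\rm (i)} Their trace on an open subset of the interior is a function of the field in that set. This function is conformally invariant, and the same for all surfaces and both models. In a bigon, the curves are the arcs of {\rm (S5)} and the nested CLE$_4$ loops in the cells.

\noindent{\rm (ii)} The curves are disjoint. They are simple loops in the interior and simple arcs with endpoints in $F$, and only finitely many have diameter greater than $\eps$. For a local lift, the two sides of a curve carry consecutive labels in $\lambda+2\lambda\Z$.
\end{proposition}

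A side has {\em colour} $\pm$ if its label is $\pm\lambda$ modulo $4\lambda$, so the two sides of a curve have opposite colours. An arc has {\em sign} $+$ if the field jumps by $2\lambda$ from its $-$ side to its $+$ side, and sign $-$ if it jumps by $-2\lambda$. A {\em decorated} arc is an arc with its colours and its sign. We denote by $A$ the closure of the union of the arcs, and call the components of the interior of $\Sigma$ minus $A$ the {\em cells}. They need not be simply connected.

\begin{proposition}\label{cells}
In the Dirichlet model, all arcs have sign $+$. In both models, the colour is constant along each boundary component of a cell. Given the decorated arcs, the restrictions of the field to the cells are independent circle-valued GFFs with boundary values $\pm\lambda$ according to these colours.
\end{proposition}

Let $\Gamma$ be the GFF of the Dirichlet model, and toss an independent fair coin for each of its arcs. Near an interior point of an arc, take the lift of $\Gamma$ with labels $-\lambda$ and $\lambda$. If the coin shows $-$, add $4\lambda$ to this lift on the side labelled $-\lambda$. This reverses the jump and does not change the circle-valued field in the cells. The arcs are locally finite in the interior, so this defines a field $\Lambda$.

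\begin{theorem}[The coupling on a surface]\label{main}
On every surface, $\Lambda$ is the GFF of the Neumann model. Its arcs and their colours are those of $\Gamma$, and its signs are given by the coins.
\end{theorem}

Thus $\Lambda$ determines $\Gamma$ and the coins, and conversely. By Proposition \ref{lines}(i), the two fields also have the same level loops.

Now let $\Sigma$ be connected, with $W=\emptyset$. Let $\mu_D$ be the law of the (undecorated) arcs of the usual zero-boundary GFF. Let $\mu_N$ be the law of the arcs of the usual Neumann GFF, with its additive constant chosen uniformly modulo $4\lambda$. In the coupling of Theorem \ref{main}, let $p_D$ and $p_N$ be the conditional probabilities, given the undecorated arcs, that $\Gamma$ and $\Lambda$ respectively are untwisted on $\Sigma$.

\begin{corollary}\label{real}
Almost surely $p_D>0$ and $p_N>0$. The laws $\mu_D$ and $\mu_N$ are equivalent, with
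$$\frac{d\mu_N}{d\mu_D}=\frac{E[p_D]}{E[p_N]}\cdot\frac{p_N}{p_D}.$$
They are equal if and only if $\Sigma$ is a disc.
\end{corollary}

When all the cells are simply connected, $p_D=1$, and $p_N$ is just the proportion of sign choices for which the jumps add up to zero along every closed curve. In the annulus everything is explicit. Put $\vartheta(t)=\sum_{n\in\Z}e^{-\pi tn^2}$.

\begin{corollary}\label{annulus}
Let $\Sigma=\{e^{-2\pi t}\le|z|\le1\}$ and $W=\emptyset$, and let $2S$ be the number of arcs that join the two boundary circles. For the circle-valued fields, $S$ has the law $(\pi_k)_{k\ge0}$ of a sum of independent Bernoulli variables with parameters $\cosh^{-2}((m-\frac12)\pi t)$, $m\ge1$. For the real-valued fields and $k\ge1$,
$$\mu_D(S=k)=\vartheta(1/t)\,\pi_k,\qquad \mu_N(S=k)=\vartheta(t)\binom{2k}{k}4^{-k}\,\pi_k.$$
\end{corollary}

\section{Level lines on a surface}\label{S4}

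In this section we prove Propositions \ref{lines} and \ref{cells}, and then describe the field given one of its arcs.

We begin with the locality of the nested CLE$_4$. Let $B$ be a Jordan domain. Let $h$ be a real-valued GFF in a domain containing $\overline B$, coupled with countably many local sets that are connected to the boundary. Consider an open simple arc $J\subset B$ with a chosen side. An open set {\em covers} $J$ if it contains a one-sided neighbourhood of each point of $J$. We call $J$ a {\em bank} with label $c$ if it lies in one of the local sets $Z$, the complement of $Z$ covers $J$, and $h_Z$ tends to $c$ along $J$ from the chosen side. A {\em cliff} is an arc whose two sides are banks, with distinct labels in $\lambda+2\lambda\Z$.

In both models, the sub-arcs in $B$ of the arcs of (S5) are cliffs. So are the small sub-arcs $J$ of the nested CLE$_4$ loops of a field with boundary value in $\lambda+2\lambda\Z$. For the inner side this is clear. For the outer side, take a rational polygonal path from the boundary that meets the loop and avoids $\overline J$. Discover the previous generations, and then the loops of the current generation that meet this path. By (S4), the field in the remaining components is a GFF with the label of the parent loop as boundary value, and one of these components covers $J$.

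\begin{lemma}\label{cliff}
Consider the GFF in a Jordan domain $D\supset\overline B$, with a constant boundary value in $\lambda+2\lambda\Z$. Sample $h'$ from its conditional law given that it coincides with $h$ in $B$, independently of everything else. Then almost surely, every cliff of $h$ lies on a loop of the nested CLE$_4$ of $h'$, with the same labels.
\end{lemma}

\begin{proof}
The two restrictions to $B$ have equivalent laws, so $h'$ is well defined, and its law is equivalent to that of the GFF in $D$. Condition on both fields outside $B$. What remains is a single GFF in $B$. The traces of the local sets of $h$ and of $h'$ are conditionally independent local sets for it, so (S1) applies.

\smallbreak
{\em Step 1. Let $J$ be a bank with label $c$ for the local set $Z$. Let $R$ be a cell of the iterated ALE of $h'$ that covers $J$ and has a label $a$ with $|a-c|\ge\lambda$. Then one of the ALE cells of $R$ covers $J$.}

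Let $\eta$ be one of the level lines that trace the arcs of $R$, and let $s$ be a rational time with $\eta(s)\in(R\cap B)\setminus Z$. Let $\Omega$ be the component of $(R\cap B)\setminus(Z\cup\eta[0,s])$ into which $\eta$ continues. By (S1), the boundary values in $\Omega$ are $a\pm\lambda$ on the two sides of the tip and $c$ on $J\setminus\eta[0,s]$. Until it leaves $\Omega$, the curve is a level line of the field in $\Omega$. Fix a subdomain whose closure meets $\partial\Omega$ only near the tip and along a compact interval of $J\setminus\eta[0,s]$. By the Cameron--Martin theorem, as long as $\eta$ stays in it, its law is absolutely continuous with respect to that of the curve in (S2). So it does not leave $\Omega$ through this interval. Countably many subdomains suffice, and $\eta$ is simple. Hence no arc of $R$, traced in either direction, arrives on $J$ from the chosen side.

Now take $x\in J$ and a small one-sided neighbourhood $V\subset (R\cap B)\setminus Z$ of $x$. An arc of $R$ that visits $V$ has to leave it in both directions, and it cannot do so through $J$. Each visit that comes close to $x$ therefore has a diameter bounded from below and a closure disjoint from $J$. There are only finitely many such visits, so a smaller one-sided neighbourhood of $x$ lies in a single cell. Since $J$ is connected, this cell does not depend on $x$.

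\smallbreak
{\em Step 2. The maximal diameter of the cells of the $n$ times iterated ALE tends to $0$.}

Otherwise, for some $\eps>0$, K\"onig's lemma gives an infinite decreasing sequence of cells of diameter greater than $\eps$. Choose it as a function of the unlabelled cells. By (S3), given these cells, the labels along the sequence form a simple random walk. The sequence therefore contains the interiors of infinitely many nested CLE$_4$ loops, which contradicts (S4).

\smallbreak
{\em Step 3.} Suppose that a cliff $J$ is contained in $O$, which is either $D$ or the interior of a nested CLE$_4$ loop of $h'$, and let $c'$ be the label of $O$. One side of $J$ has a label $c$ with $|c-c'|\ge2\lambda$. The cells used to construct the CLE$_4$ in $O$ have labels within $\lambda$ of $c'$, so Step 1 applies to all of them. By Step 2, the resulting sequence of cells that cover this side stops at the interior $O_1$ of a loop of the next generation. Thus
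\begin{equation}\label{child}
\overline J\subset\overline{O_1}\subset O.
\end{equation}
Take for $O$ the smallest such domain that contains $J$. If $J\cap O_1$ had a component $J_1$, then \eqref{child} applied to the cliff $J_1$ would give $\overline{J_1}\subset O_1$. This would force $J_1=J$, against the choice of $O$. Hence $J\subset\partial O_1$. The labels agree because, by (S1), two banks on the same side of the same arc have the same label.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lines}]
Apply Lemma \ref{cliff} when $h$ also has a constant boundary value in $\lambda+2\lambda\Z$, and then exchange the roles of $h$ and $h'$. The two labelled nested CLE$_4$'s have the same trace on $B$. They are conditionally independent given $h|_B$, so this trace is a function of $h|_B$, and the function depends neither on the domain nor on the constant. It is conformally invariant, and adding $4\lambda$ to the field only shifts the labels. By Lemma \ref{basic}(c), it defines labelled level curves in the interior of any surface.

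In a bigon, Lemma \ref{cliff} shows that the arcs of (S5) lie on level curves, and locality shows that the level curves in the cells are the nested CLE$_4$ loops. A path in a countable disjoint union of compact sets stays in one of them (Sierpi\'nski's theorem), so the curves can be read off from their union. This proves (i), and also (ii) for bigons.

Every point of $\Sigma$ has a neighbourhood, which we call a {\em chart}, on which the field is automatically untwisted and which can be identified, with its boundary conditions, with an open subset of a bigon. By Lemma \ref{basic}(c), the level curves in a chart have all the almost sure properties of those of the bigon. In particular they are simple and disjoint up to the boundary, they can end only on $F$, and they cross any given small annulus or half-annulus only finitely many times. By compactness, only finitely many curves have diameter greater than $\eps$, and each of them closes up or ends on $F$ in both directions.
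\end{proof}

The charts also show that $A\cap\partial\Sigma=\overline F$, and that every interval of $F$ contains the endpoints of arbitrarily small arcs with either colouring. In the Dirichlet model, an arc has labels $\pm\lambda$ near its endpoints, for the lift that vanishes on $F$. So its sign is $+$.

A {\em tube} is a topological rectangle in $\Sigma$ that meets $\partial\Sigma$ exactly in two opposite sides, its ends, both contained in $F$. By the Riemann mapping theorem, a tube can be viewed as a subset of a bigon. Every arc joins the two ends of a tube from a fixed countable family. When this happens, the field is untwisted in the tube, because the labels of a lift are constant along the arc. By Lemma \ref{basic}(c), every arc can thus be viewed as an arc of a bigon field.

\begin{proof}[Proof of Proposition \ref{cells}]
Let $u$ be a test map supported in the interior. Arcs start on the boundary, so by locality, the arcs of $h$ avoid the support of $u$ if and only if those of $h+u$ do, and in this case the decorated arcs are the same. Hence the conditional law of $h$ given the decorated arcs satisfies \eqref{CM} in the cells. All but finitely many arcs cut off small half-discs, so each cell is conformally the interior of a compact bordered surface, and all but finitely many cells are simply connected. By Lemma \ref{basic}(a), it remains to find the boundary values of the harmonic part $H$ in a cell.

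Let $x$ be a boundary point of the cell. Use a tube if $x$ is an interior point of an arc, and a chart if $x\in\partial\Sigma$. In a small enough ball $b$ around $x$, taken from a countable base, $A$ coincides with the corresponding set for the bigon field. Indeed, apart from an arc through $x$, the only curves that meet $b$ are contained in the chart or tube, and those that meet a small ball around an interior point of an arc are loops.

For a component $V$ of $b\setminus A$, the harmonic part $H_V$ of $h|_V$ is a function of $h|_V$. The difference $H_V-H$ is the harmonic extension of a centred GFF from $\partial b$, so it tends to $0$ on $\partial V\cap b$. The same holds in the bigon, where $H$ is replaced by a constant label. Therefore $H$ tends to $\pm\lambda$ at the boundary of the cell, according to the colour. By continuity, this value is constant along each boundary component.
\end{proof}

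The field can be reconstructed from the decorated arcs and its restriction to the cells. Indeed, the signs say how to match the lifts on the two sides of an arc. The value of the lift on a test function $f$ is then the limit in probability of its values on $f\chi_n$, where the $\chi_n$ are cut-offs that vanish near the arc and increase to $1$ elsewhere. This is true in the bigon by (S5), and hence in every tube. The same formula reconstructs $\Lambda$, which differs locally from $\Gamma$ by a bounded function.

\medbreak
For a finite family $X$ of disjoint decorated arcs, let $\Sigma_X$ be the surface obtained by cutting $\Sigma$ along $X$, and adding the two sides of each arc to $W$ with their colours.

\begin{proposition}\label{cut}
In each model and for each $k\ge1$, there is a $\sigma$-finite measure $\nu$ on families of $k$ decorated arcs such that for all $\phi\ge0$,
$$E\Big[\sum_X\phi(X,h|_{\Sigma\setminus X})\Big]=\int\nu(dX)\,E_{\Sigma_X}[\phi(X,h)].$$
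The sum is over the families of $k$ arcs of $h$, and $E_{\Sigma_X}$ refers to the GFF of the same model on $\Sigma_X$.
\end{proposition}

\begin{proof}
By locality, the arcs of $h|_{\Sigma\setminus X}$ are the other arcs of $h$. We can therefore iterate, and it is enough to treat a single arc $\gamma$. Let $M$ be the measure on pairs $(\gamma,h)$ defined by the sum on the left. Adding a test map supported away from $\gamma$ does not affect whether $\gamma$ is an arc. So $M$ satisfies \eqref{CM} for the test maps of $\Sigma_\gamma$.

\smallbreak
{\em The bigon.} Here we use the real lift of $h$. Fix a ball $b$, and restrict $M$ to the arcs that separate $b$ from $W$. Countably many balls account for all arcs. The number $n_b$ of such arcs has finite moments. Indeed, take $f\ge0$ supported in $b$ with integral $1$. In the Neumann model, the conditional variance of the Gaussian variable $h(f)$ given the unsigned arcs is at least $4\lambda^2n_b$, and $n_b$ has the same law in both models. Hence $M$ is finite, and $n_b$ and the values of $h$ on test functions are $M$-integrable.

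Condition on $\gamma$ and on its real labels. By Lemma \ref{basic}(a), $h=\Phi+H$ on $\Sigma_\gamma$, and it suffices to show that $H$ is admissible. Let $\mathcal F$ be generated by $\gamma$, its labels, all the unsigned arcs, and the signs of the arcs that separate $\gamma$ from $W$. By (S5), given $\mathcal F$, the field is a function of independent variables: the remaining signs (in the Neumann model), and the coefficients of the GFFs in the cells, in bases of test functions. Resampling finitely many of them changes $h$ only away from the Dirichlet boundary of $\Sigma_\gamma$. This does not change $H$, which is determined by the germ of $h$ along that boundary. By Kolmogorov's zero-one law, $H$ is $\mathcal F$-measurable.

It follows that $H$ is the conditional expectation of $g:=M[h\,|\,\mathcal F]$ given $\gamma$, its labels and $H$. Now $g$ is a function bounded by $(2n_b+1)\lambda$. It is equal to the labels of $\gamma$ near the interior points of $\gamma$, and to the boundary value near the interior points of $W$. By dominated convergence, $H$ is bounded and has these boundary values. In the Dirichlet model, $H$ also vanishes on $F$ away from $\gamma$, since this is a local almost sure property of $h$. So $H$ is admissible.

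\smallbreak
{\em General surfaces.} Fix tubes $K\Subset V\Subset U$, view $U$ inside a bigon, and restrict $M$ to the arcs that join the ends of $K$ within $K$. On the event that $h$ is untwisted on $V$, the law of $h|_V$ has a density $\Psi$ with respect to that of the bigon field. Thus $M=\nu_0(d\gamma)M_\gamma(dh)$, where $\nu_0$ is the measure just obtained for the bigon, and $M_\gamma$ is the following $\sigma$-finite measure. Sample $h|_V$ from the law of the bigon field given $\gamma$, weight it by $\Psi$, and complete it outside $V$ with the conditional law of Lemma \ref{basic}(b).

On $V\setminus\gamma$, the fields of the cut bigon and of $\Sigma_\gamma$ are automatically untwisted, so their laws are equivalent by Lemma \ref{basic}(c). By Lemma \ref{basic}(b), the conditional law used for the completion is the same in $\Sigma$ and in $\Sigma_\gamma$. Hence $M_\gamma$, which we can view as a measure on fields on $\Sigma_\gamma$ by the reconstruction above, is absolutely continuous with respect to the law of the GFF on $\Sigma_\gamma$. For $\nu_0$-almost every $\gamma$ it satisfies \eqref{CM}, so it is a finite multiple of this law by Lemma \ref{basic}(a). Countably many tubes account for all arcs.
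\end{proof}

\section{Proof of the coupling}\label{S5}

Let $P$ be the law of the decorated arcs in the Neumann model. Let $Q$ be the law of the coloured arcs in the Dirichlet model, equipped with independent fair signs. We call $\Sigma$ {\em good} if $P=Q$. By Proposition \ref{cells}, given the decorated arcs, $\Lambda$ and the Neumann field have the same law in the cells, and both are reconstructed by the same formula. So Theorem \ref{main} amounts to saying that every surface is good.

Bigons are good by (S5), and so are surfaces with $F=\emptyset$. A surface is good if and only if all its components are. Put
$$\varrho=\frac{dP}{d(P+Q)}.$$
Statements about $\varrho$ are understood $(P+Q)$-almost everywhere. Since $P$ and $Q$ are probability measures, it is enough to prove that $\varrho$ is constant. We need three lemmas.

\begin{lemma}\label{support}
\noindent{\rm (a)} If $Z\subset\Sigma$ is compact and disjoint from $\overline F\cup W_-$, then $Q(A\cap Z=\emptyset)>0$.

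\noindent{\rm (b)} Given finitely many disjoint tubes, with positive $Q$-probability each of them contains an arc that joins its ends and has a prescribed colouring.
\end{lemma}

\begin{proof}
(a) Let $\Sigma'$ be a closed neighbourhood of $\overline F\cup W_-$ with piecewise smooth boundary, disjoint from $Z$, and add its new boundary to $W_+$. For the untwisted field on $\Sigma'$, the set $A$ almost surely avoids the new boundary. So with positive probability it lies in a given compact set away from it. Apply Lemma \ref{basic}(c) and locality.

(b) View each tube as a surface whose two long sides are $W_+$ and $W_-$. Its cells are simply connected and form a tree. By Proposition \ref{cells}, the cells adjacent to $W_+$ and to $W_-$ are different. The first arc on the way from the former to the latter joins the two ends, its $+$ side faces $W_+$, and it stays away from the long sides. Apply Lemma \ref{basic}(c) to the union of slightly thinner tubes.
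\end{proof}

Let $Q_X$ be the law of the configuration obtained by adding to $X$ a sample of the law $Q$ of $\Sigma_X$, and define $P_X$ in the same way. By Proposition \ref{cut}, the measures on pairs made of a family $X$ and a configuration containing it, induced by $P$ and $Q$, are of the form $\nu_P(dX)P_X$ and $\nu_Q(dX)Q_X$.

\begin{lemma}[Cutting]\label{propagate}
Let $\mathcal X$ be a measurable set of families of $k$ decorated arcs such that $\Sigma_X$ is good for all $X\in\mathcal X$. There is a function $r$ such that $\varrho=r(X)$ for every $X\in\mathcal X$ contained in the configuration. If moreover $\varrho=c$ on an event $E$, and $Q_X(E)>0$ for all $X\in\mathcal X$, then $\varrho=c$ whenever the configuration contains a member of $\mathcal X$.
\end{lemma}

\begin{proof}
On $\mathcal X$ we have $P_X=Q_X$. The density of $\nu_P(dX)Q_X$ with respect to $(\nu_P+\nu_Q)(dX)Q_X$ is $\varrho$ by construction. It is also $r(X)$, where $r=d\nu_P/d(\nu_P+\nu_Q)$. Under the additional assumption, evaluating both on $E$ gives $r(X)=c$ for almost every $X\in\mathcal X$.
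\end{proof}

\begin{lemma}[Surgery]\label{surgery}
Suppose that an open neighbourhood $U$ of $\overline F$ in $\Sigma$ is identified conformally with a neighbourhood of $\overline{F'}$ in a good surface $\Sigma'$, in a way that preserves the three boundary types. Then $\varrho$ is constant on the event $\{A\subset U\}$.
\end{lemma}

\begin{proof}
It is enough to treat $E=\{A\subset K\}$ for compact $K$ with $\overline F\subset K\subset U$. Choose open sets with piecewise smooth boundaries such that $K\subset O\Subset V\Subset U$, and let $Y$ be the restriction of the field to $V\setminus\overline O$. Write $\alpha$ for the decorated arcs. We extend $P$ and $Q$, and their counterparts $P'$ and $Q'$ on $\Sigma'$, to joint laws of $(\alpha,Y)$. Let $G$ be the event that $Y$ is untwisted. The closure of $V\setminus\overline O$ avoids $\overline F$. So by Lemma \ref{basic}(c), the four laws of $Y$, restricted to $G$, are equivalent to a single non-zero measure $m$.

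First condition on $\alpha\in E$. By Proposition \ref{cells}, the conditional law of $Y$ is the same under $P$ and $Q$. By Lemma \ref{basic}(c) applied to the cells, its restriction to $G$ is equivalent to $m$. The same holds on $\Sigma'$, and since $\Sigma'$ is good, $P'=Q'$ on $E$ as joint laws.

Next condition on $Y=y$. The event $E$, and the unsigned arcs on this event, are functions of the field in $O$, as are the signs in the Neumann model. By Lemma \ref{basic}(b), the conditional law of $\alpha$, restricted to $E$, is the same under $P$ and $P'$, and it is the same under $Q$ and $Q'$. Call these two sub-probability measures $k_P(y,\cdot)$ and $k_Q(y,\cdot)$. Since $P'=Q'$ on $E$, the first is a positive multiple of the second for $m$-almost every $y$.

Consequently, on $E\cap G$, the law $P$ has a density with respect to $Q$ that is a function of $Y$. Since the conditional laws given $\alpha$ agree, this density is also a function of $\alpha$. On $E\cap G$, the law $Q$ is equivalent to the product of the law of $\alpha$ with $m$, so the density is constant. Finally, $G$ has the same positive conditional probability given $\alpha$ under both laws, so $P$ is a constant multiple of $Q$ on $E$.
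\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We assume that $\Sigma$ is connected and $F\ne\emptyset$, and argue by induction on its first Betti number $\beta$. Steps 1 and 2 treat the case $\beta=0$.

\smallbreak
{\em Step 1: Discs with $W\neq\emptyset$.} Let $\Sigma$ be the closed upper half-plane, including $\infty$, and let $W$ consist of the intervals $[x_{2i-1},x_{2i}]$, where $x_1<\dots<x_{2n}$.

Consider also the bigon on $\HH$ whose $W$ side is a closed subinterval of $(x_1,x_2)$. By Lemma \ref{support}(b), with positive probability it has arcs $\gamma_1,\dots,\gamma_n$ such that $\gamma_i$ stays as close as we like to $[x_{2i-1},x_{2i}]$, ends close to its two endpoints, and has the colour of that interval on its upper side. The bigon is good, so $P_X=Q_X$ for almost every such family $X$. We map the unbounded component of $\HH\setminus X$ onto $\HH$, with the hydrodynamic normalization. This gives good discs $\Sigma'$, with the same colours as $\Sigma$, whose marked points $x'_i$ are arbitrarily close to the $x_i$.

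Fix $a\in(x_1,x_2)$, a small $\eps>0$, and $2n$ distinct real points $a_j$ within $\eps/2$ of $a$. The Cauchy matrix $(1/(x_i-a_j))$ is invertible. So there are real numbers $t_j$, which tend to $0$ as $x'\to x$, such that
$$\varphi(z)=z+\sum_j\frac{t_j}{z-a_j}$$
maps each $x_i$ to $x_i'$. When $4\sum|t_j|<\eps^2$, the map $\varphi$ is injective on $\{|z-a|>\eps\}$. For $x'$ close enough to $x$, it therefore identifies $U=\Sigma\cap\{|z-a|>\eps\}$ with a neighbourhood of $\overline{F'}$ in $\Sigma'$, and it preserves the boundary types. By Lemma \ref{surgery}, $\varrho$ is constant on $\{A\subset U\}$. Since $a\notin A$, letting $\eps\to0$ shows that $\varrho$ is constant.

\smallbreak
{\em Step 2: The disc with $W=\emptyset$.} Every arc cuts it into two bigons. By Lemma \ref{propagate}, $\varrho=r(\gamma)$ for every arc $\gamma$ of the configuration. Fix a closed half-disc $b$ centred on the boundary, and let $\gamma$ be disjoint from $b$. By Lemma \ref{basic}(c), the intensity measure under $Q_\gamma$ of the arcs contained in $b$ is equivalent to a non-zero measure $\nu_b$ that does not depend on $\gamma$. For almost every such $\gamma$, we thus have $r(\gamma')=r(\gamma)$ for $\nu_b$-almost every $\gamma'$. So $r(\gamma)$ is a constant. Almost surely some arc avoids $b$, so $\varrho$ is constant.

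\smallbreak
{\em Step 3: Arcs that avoid a non-contractible curve.} Let $\beta\ge1$, and suppose that all surfaces with a smaller Betti number are good. Let $C$ be a non-contractible simple closed analytic curve in the interior. Cut $\Sigma$ along $C$, glue a disc to each of the two new circles, and discard any component without boundary. If $C$ does not separate, the result has Betti number $\beta-2$. If $C$ separates two parts that both meet $\partial\Sigma$, their Betti numbers add up to $\beta-1$. Otherwise we have discarded a component of positive genus, and the Betti number is at most $\beta-2$. In all cases the new surface is good.

By Lemma \ref{surgery}, $\varrho$ is constant on $\{A\cap C=\emptyset\}$. By Lemma \ref{support}(a), any two of these events overlap with positive probability. Using a countable family of curves, we find that $\varrho$ is equal to a single constant $c$ on the event $E_0$ that $A$ avoids some non-contractible simple closed curve.

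Outside $E_0$, there is a non-separating arc. Indeed, if all arcs separate, then the cells form a tree, and by van Kampen's theorem $\pi_1(\Sigma)$ is the free product of their fundamental groups. Some cell then contains a non-contractible simple closed curve.

\smallbreak
{\em Step 4: The case $\beta\ge2$.} If $\gamma$ is non-separating, then $\Sigma_\gamma$ is connected with Betti number $\beta-1$, so it is good. Since $\beta-1\ge1$, it contains a simple closed curve that is non-contractible in $\Sigma$. Lemma \ref{support}(a), applied in $\Sigma_\gamma$, gives $Q_\gamma(E_0)>0$. By Lemma \ref{propagate}, $\varrho=c$ whenever there is a non-separating arc. Hence $\varrho=c$ everywhere.

\smallbreak
{\em Step 5: The annulus.} Now $\beta=1$, and the non-separating arcs are those that join the two boundary circles. If one of the circles does not meet $F$, then $E_0$ has full measure and we are done.

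Suppose next that each circle contains an interval of $W_+$. Let $C$ be a smooth crosscut joining interior points of these two intervals. Cutting along $C$ and adding both of its sides to $W_+$ gives a disc, which is good. By Lemma \ref{surgery}, $\varrho$ is constant on $\{A\cap C=\emptyset\}$. This event overlaps $E_0$, by Lemma \ref{support}(a) applied to the union of $C$ and a core curve. So $\varrho=c$ on the event $E_1$ that $A$ avoids some such crosscut. If $\gamma$ joins the two circles, then $\Sigma_\gamma$ is a disc, hence good, and it contains such a crosscut. Thus $Q_\gamma(E_1)>0$, and Lemma \ref{propagate} gives $\varrho=c$ outside $E_0$. These annuli are therefore good.

Finally, consider any annulus in which both circles meet $F$. Almost surely there is a pair $X$ of small arcs, one on each circle, that cut off half-discs along $F$ and whose $+$ sides face away from these half-discs. Then $\Sigma_X$ consists of two bigons and an annulus of the type just treated, so it is good. Moreover $Q_X(E_0)>0$ by Lemma \ref{support}(a). By Lemma \ref{propagate}, $\varrho=c$ everywhere.
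\end{proof}

\section{Real-valued fields and the annulus}\label{S6}

\begin{proof}[Proof of Corollary \ref{real}]
Conditioning $\Gamma$ or $\Lambda$ to be untwisted gives the corresponding real-valued field. By Theorem \ref{main}, $\mu_D$ and $\mu_N$ therefore have densities $p_D/E[p_D]$ and $p_N/E[p_N]$ with respect to the common law of the arcs.

Given the coloured arcs, with positive probability $\Gamma$ is untwisted in every cell. The lifts with labels $\pm\lambda$ then fit together into a real lift with zero boundary values. So $p_D>0$, and $p_D=1$ if all cells are simply connected.

Changing the sign of a separating arc amounts to adding $\pm4\lambda$ on one side of it, and does not change the periods of the field. Hence $p_N\ge2^{-k}p_D>0$, where $k$ is the number of non-separating arcs, which is finite. This proves the formula. In a disc, $p_D=p_N=1$.

Suppose that $\Sigma$ is not a disc. By Lemma \ref{support}(a), with positive probability $A$ lies in a collar of the boundary. Then $k=0$ and $p_N/p_D\ge1$. By Lemma \ref{support}(b), with positive probability some of the arcs cut $\Sigma$ into a disc. Then $p_D=1$ and $k\ge1$. Changing the sign of a non-separating arc changes a period, so $p_N\le1/2$ on this event. Hence $p_N/p_D$ is not constant.
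\end{proof}

\begin{proof}[Proof of Corollary \ref{annulus}]
Let $4\lambda n$ be the period of $\Lambda$ around the hole. The harmonic map with this period has energy $(4\lambda n)^2t=2\pi tn^2$. By Theorem \ref{main}, $n$ therefore has the law $e^{-\pi tn^2}/\vartheta(t)$.

On the other hand, $\Gamma$ has no period. Two consecutive crossing arcs bound a simply connected cell, so the jumps of $\Gamma$ across the crossing arcs alternate, and the number of these arcs is even. Hence the period of $\Lambda$ is the sum of $2S$ independent fair jumps $\pm2\lambda$. With $q=e^{-\pi t}$, Jacobi's triple product formula gives
$$E\big[\cos(\theta/2)^{2S}\big]=E[e^{i\theta n}]=\prod_{m\ge1}\frac{1+2q^{2m-1}\cos\theta+q^{4m-2}}{(1+q^{2m-1})^2}.$$
For $s=\cos^2(\theta/2)$, the $m$-th factor is $1-p_m+p_ms$, where
$$p_m=\frac{4q^{2m-1}}{(1+q^{2m-1})^2}=\cosh^{-2}\big((m-\tfrac12)\pi t\big).$$
This identifies the law of $S$. On $\{S=k\}$ with $k\ge1$, we have $p_D=1$ and $p_N=\binom{2k}k4^{-k}$. Finally, $E[p_N]=1/\vartheta(t)$. The harmonic function with boundary values $0$ and $4\lambda j$ has energy $2\pi j^2/t$, so $E[p_D]=1/\vartheta(1/t)$.
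\end{proof}

As a check, taking $\theta=\pi$ and using $\vartheta(1/t)=\sqrt t\,\vartheta(t)$ gives
$$\mu_D(S\ge1)=2\sqrt t\sum_{n\text{ odd}}e^{-\pi tn^2}=\sum_{j\in\Z}(-1)^je^{-2\lambda^2j^2/t}.$$
This is the probability that a Brownian bridge of length $t$ from $0$ to $0$ stays in $(-\lambda,\lambda)$, in agreement with the description of two-valued sets in an annulus in \cite{ALS2}. Product formulas of the same kind as the one for $S$ are known for double-dimer loops on a cylinder \cite{Ken}.

\section{Further questions and remarks}

\begin{enumerate}
\item The only coupling of a Neumann field with a Dirichlet field that we used is the one in the bigon. For the disc with $W=\emptyset$, Theorem \ref{main} gives back \cite[Theorem 1]{QW}. The law of the circle-valued Neumann field is invariant under adding a constant, so it also gives back the invariance under shifts of the height \cite[Proposition 2]{QW}.
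\item We did not treat domains with infinitely many boundary components. There, one would first have to define the circle-valued fields, since the lattices of harmonic maps have infinite rank.
\item Theorem \ref{main} switches all of $F$ from zero to free conditions at once. If only some boundary circles are switched and the others stay at height $0$, the arcs that join the two kinds of circles can no longer have random signs. We expect that each such arc then receives a weight $2^{-1/2}$, but we have not proved this.
\end{enumerate}

\end{document}
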